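# Gravitational Bound States Inside Charged and Rotating Black Holes and Isospectrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bound states between the two horizons of a charged or rotating black hole. For the Reissner-Nordström black hole with $0<Q<M$ and $\ell\ge2$, we prove that the two gravito-electromagnetic channels have exactly $\ell-1$ and $\ell+1$ axial bound states. The polar spectra are identical to the axial ones, apart from one state at a single critical charge. The algebraically special mode of the Schwarzschild interior is the zero-charge limit of a ground state shared by both parities. The $p$-th least bound state of the gravitational channel obeys the sharp inequality $\omega_I>p\bar\kappa$, where $\bar\kappa$ is the harmonic mean of the two surface gravities. At large $\ell$ the highly excited states are equally spaced by $\bar\kappa$, and we prove this for scalar, electromagnetic and gravitational perturbations of the Kerr black hole as well. In the semi-classical correspondence, the quantum $16\pi l_{\rm Pl}^2$ then belongs to the difference of the two horizon areas.

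## I. Introduction

Perturbations of a black hole (BH) are usually studied outside the event horizon, where the quasi-normal modes (QNMs) govern the ringdown [1]. The same master equations hold in the interior, where the potential barrier becomes a well with a discrete spectrum of its own. Charge or rotation changes this interior drastically, since the singularity at the end of the well is replaced by a Cauchy horizon. One should therefore ask which features of the Schwarzschild spectrum survive.

The bound states of the Schwarzschild interior were studied in [2–4]; see also [5]. Firouzjahi [4] found numerically $\ell-2$ axial states, all with $2M\omega_I>1$. Firouzjahi, Rezazadeh and Molaei [6] found numerically $\ell-1$ polar states. They showed by supersymmetry (SUSY) that the two spectra agree except for the polar ground state, which is the algebraically special mode (ASM). From the equal spacing of the highly excited states they inferred an area quantum $16\pi l_{\rm Pl}^2$. This spacing has since been used in a count of the BH entropy [7]. All of these works concern the Schwarzschild BH.

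For BHs with two horizons, the scalar normal modes of the Reissner-Nordström (RN) interior were studied in [8], and scattering at real frequency in [9, 10]. Closed-form static perturbations were given in [11], and the singularity of the polar potential was discussed in [12]. Interior resonances were expressed through monodromy data for the Kerr BH in [13], and were examined in connection with cosmic censorship in [14]. We are not aware of an earlier count of the gravito-electromagnetic bound states, or of the bounds proved below.

In this work we extend the analysis of [6] to every subextremal RN BH. We obtain the exact number of bound states, their isospectrality and a sharp lower bound for each gravitational level. The Schwarzschild BH is an endpoint of the argument, so its numerical count and bound are proved along the way. We then derive the spacing of the highly excited states for rotating BHs. The results are collected in Sec. VI. As in [6], these states differ from the bound states of the inverted exterior potential [15].

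## II. Gravitational Perturbations Inside the Charged BH

We set Newton's constant to unity and take $0\le Q<M$. The RN metric is

$$ds^2=-\frac{\Delta}{r^2}dt^2+\frac{r^2}{\Delta}dr^2+r^2d\Omega^2,\qquad \Delta=r^2-2Mr+Q^2 .\tag{1}$$

The horizons $r_\pm$ are the roots of $\Delta$. We work in $r_-<r<r_+$ and define

$$D\equiv-\Delta>0,\qquad d\equiv r_+-r_-,\qquad \kappa_\pm\equiv\frac{d}{2r_\pm^2},\qquad \bar\kappa\equiv\frac{2\kappa_+\kappa_-}{\kappa_++\kappa_-}=\frac{d}{r_+^2+r_-^2}.\tag{2}$$

The tortoise coordinate, $dr_*=r^2dr/\Delta$, tends to $-\infty$ at $r_+$. For $Q>0$ it tends to $+\infty$ at $r_-$.

Let $\ell\ge2$ and $L\equiv\ell(\ell+1)$. Perturbations proportional to $e^{-i\omega t}$ decouple into two channels [1, 16], labelled by

$$q=3M\pm\sqrt{9M^2+4Q^2(L-2)} .\tag{3}$$

We call the upper sign the gravitational channel and the lower sign the electromagnetic channel. The latter is considered only for $Q>0$. In each channel the axial ($-$) and polar ($+$) master functions obey

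$$\frac{d^2Z^\pm}{dr_*^2}+(\omega^2-V^\pm)Z^\pm=0,\qquad V^\pm=\mathcal W^2\mp\frac{d\mathcal W}{dr_*}-\sigma_{\rm sp}^2 ,\tag{4}$$

with Chandrasekhar's superpotential [1],

$$\mathcal W=\frac{r_0\Delta}{r^3(r-r_0)}+\frac{L}{2r_0},\qquad r_0\equiv-\frac{q}{L-2},\qquad \sigma_{\rm sp}\equiv\frac{L}{2|r_0|}.\tag{5}$$

In particular, $V^-=\Delta r^{-4}(L-q/r+4Q^2/r^2)$. At $Q=0$, Eq. (5) is the superpotential of [6].

Writing $Z=r\psi$, $z\equiv r-r_0$ and $D_0\equiv D(r_0)$, Eq. (4) becomes

$$-(D\psi')'+\Big[-\omega^2\frac{r^4}{D}+U^\pm\Big]\psi=L\psi ,\tag{6}$$

$$U^-=\frac{q+2M}{r}-\frac{6Q^2}{r^2},\qquad U^+=\frac{2D_0}{z^2}+\frac{4D_0}{r_0z},\tag{7}$$

where a prime denotes $d/dr$. The algebra is given in Appendix A. A massless scalar obeys Eq. (6) with $U=0$.

A *bound state* is a solution with ${\rm Im}\,\omega>0$ of the form

$$\psi=(r_+-r)^{\alpha/2}(r-r_-)^{\beta/2}\,w(r),\qquad \alpha=-\frac{i\omega}{\kappa_+},\quad\beta=-\frac{i\omega}{\kappa_-},\tag{8}$$

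with $w$ analytic at $r_\pm$. For $Q>0$ this says that $Z$ decays exponentially in $r_*$ at both horizons. For polar perturbations at $Q=0$ we have $\beta=0$, and Eq. (8) is the condition $Z^+\sim r$ of [6].

The position of $r_0$ matters. In the gravitational channel $r_0<0$. In the electromagnetic channel $r_0$ is the positive root of $(L-2)r^2+6Mr-4Q^2$. This polynomial equals $r_\pm[(L+1)r_\pm-r_\mp]$ at $r_\pm$. Hence $r_0<r_+$ always, while $r_0$ crosses $r_-$ at the critical charge

$$Q_c=\frac{2\sqrt{L+1}}{L+2}\,M,\qquad\text{where}\quad r_+=(L+1)\,r_- .\tag{9}$$

For $Q>Q_c$ we have $r_0<r_-$. For $Q<Q_c$ the polar potential has a pole between the horizons, which is the kinematic singularity of [12]. Appendix A shows that every solution is meromorphic there, with at most a simple pole. We allow such a pole in $w$.

## III. Isospectrality from SUSY Analysis

Let $Q>0$ and $\hat{\mathcal D}^\pm\equiv\pm d/dr_*+\mathcal W$. By Eq. (4), $\hat{\mathcal D}^\pm$ maps solutions of the $\pm$ equation to solutions of the $\mp$ equation, and

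$$\hat{\mathcal D}^\mp\hat{\mathcal D}^\pm Z^\pm=(\omega^2+\sigma_{\rm sp}^2)\,Z^\pm .\tag{10}$$

Since $\mathcal W$ is analytic at both horizons, these maps preserve the form (8). A pole at $r_0$ does no harm. The image of a polar solution is a meromorphic solution of the axial equation, which is regular at $r_0$, so the image is analytic there. The axial and polar bound states are therefore in one-to-one correspondence for $\omega\ne i\sigma_{\rm sp}$.

At $\omega=i\sigma_{\rm sp}$ we have the algebraically special solutions, which satisfy $\hat{\mathcal D}^\pm Z^\pm_{\rm sp}=0$:

$$Z^\pm_{\rm sp}=\Big(\frac{r}{r-r_0}\Big)^{\pm1}\exp\Big(\mp\frac{Lr_*}{2r_0}\Big).\tag{11}$$

Suppose $r_0\neq r_-$. The prefactor is then finite and nonzero on both horizons, so each $Z^\pm_{\rm sp}$ decays at one horizon and grows at the other. The solution that decays at a given horizon is unique up to a factor. Hence neither parity has a bound state at $i\sigma_{\rm sp}$, and the two spectra coincide. In the language of [6], the charge breaks the SUSY.

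The remaining case is the electromagnetic channel at $Q=Q_c$, where $r_0=r_-$ and $\sigma_{\rm sp}=\kappa_-$. Now $Z^-_{\rm sp}$ decays at $r_+$ and behaves as $(r-r_-)^{1/2}$ at $r_-$, so it is a nodeless bound state. A polar bound state at this frequency would satisfy $\int|\hat{\mathcal D}^+Z^+|^2dr_*=0$ by Eq. (10). It would then be proportional to $Z^+_{\rm sp}$, which grows at both ends. Thus at $Q_c$ the axial equation has exactly one unpaired state.

## IV. Counting and Bounding the Spectrum

### A. Oscillation argument

We will need Eq. (6) with a more general weight. Let $G$ be a polynomial, positive on $(r_-,r_+]$, with $G(r_\pm)=r_\pm^4$. Let $U$ be analytic on $[r_-,r_+]$, and replace $r^4$ by $G$ in Eq. (6).

Multiplying by $\bar\psi$ and integrating shows that $\omega^2$ is real for a bound state. Hence $\omega=i\sigma$ with $\sigma\equiv\omega_I>0$, and the problem reads

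$$H_\sigma\psi=L\psi,\qquad H_\sigma\equiv-\partial_rD\partial_r+\sigma^2\frac GD+U .\tag{12}$$

In the variable $y=2(r-M)/d$, partial fractions give

$$H_\sigma=-\partial_y(1-y^2)\partial_y+\frac{\alpha^2}{2(1-y)}+\frac{\beta^2}{2(1+y)}-\sigma^2B+U ,\tag{13}$$

where $B$ is a polynomial. The first three terms form the Jacobi operator. Its eigenfunctions are $(1-y)^{\alpha/2}(1+y)^{\beta/2}P_n^{(\alpha,\beta)}(y)$, and its eigenvalues are

$$(n+\theta)(n+\theta+1),\qquad\theta\equiv\frac{\alpha+\beta}{2}=\frac{\sigma}{\bar\kappa}.\tag{14}$$

The last two terms of Eq. (13) are bounded. Condition (8) selects the Friedrichs extension of $H_\sigma$. Its eigenvalues $\mu_0(\sigma)<\mu_1(\sigma)<\dots$ are simple, and the $n$-th eigenfunction has $n$ nodes [17]. They have three further properties.

1. They are continuous in $\alpha,\beta\ge0$ and in the bounded terms. Indeed, the eigenvalues and normalized eigenfunctions of the Jacobi operator are continuous in $\alpha$ and $\beta$, so its resolvent is norm continuous.
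2. By the min-max principle, they increase strictly with $\sigma$ and do not decrease when $G$ is increased.
3. They diverge as $\sigma\to\infty$. Otherwise, since $H_0$ has compact resolvent, a sequence of normalized ground states would converge in $L^2$ to a nonzero function with $\int G|\psi|^2D^{-1}dr=0$.

It follows that $\mu_n(\sigma)=L$ has exactly one positive root $\sigma_n$ if $\mu_n(0)<L$, and none otherwise. In particular, *if $\mu_N(0)=L$, there are exactly $N$ bound states*, $\sigma_0>\dots>\sigma_{N-1}$. The roots $\sigma_n$ depend continuously on the parameters.

### B. The number of bound states

That $L$ is an eigenvalue of $H_0$ follows from a static solution (compare [11]). For $r_0\ne r_-$, the polar equation at $\omega=0$ is solved by

$$\psi_0=Lr_0\Big(\frac{D_1}{2D_0}+\frac1z\Big)P_\ell(y)+\frac{2D}{z}\frac{dP_\ell(y)}{dr},\qquad D_1\equiv D'(r_0).\tag{15}$$

This is verified in Appendix A. It is analytic at both horizons. Its value at $r_+$ is $\frac12Lr_0[(r_+-r_0)^{-1}-(r_--r_0)^{-1}]\neq0$.

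For $Q>0$, the function $\hat{\mathcal D}^+(r\psi_0)$ is a static axial solution which is analytic on $[r_-,r_+]$, and it is nonzero by Eq. (10). Thus $L$ is an eigenvalue of $H_0$ in the following cases:

- the axial equation of either channel for $0<Q<M$, where $Q_c$ is included by continuity;
- the polar equation whenever $r_0<r_-$, that is, the gravitational channel for $0\le Q<M$ and the electromagnetic channel for $Q_c<Q<M$.

Each of these ranges is an interval ending at $Q=M$. The eigenvalues are simple and continuous, so the index of the eigenvalue $L$ is constant on each interval. We can therefore read it off in the extremal limit.

As $Q\to M$ we have $q\to M[3\pm(2\ell+1)]$. Both $U^-$ and $U^+$ tend uniformly to the constant $q/M-4$, since their difference vanishes with $d$ by Eq. (A2). This constant equals $L-N(N+1)$, where

$$N=\ell-1\ \ \text{(gravitational)},\qquad N=\ell+1\ \ \text{(electromagnetic)}.\tag{16}$$

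At fixed $\theta$ we also have $\sigma\to0$ and $\alpha,\beta\to\theta$. Equation (13) then gives

$$\mu_n\to(n+\theta)(n+\theta+1)-N(N+1)+L .\tag{17}$$

At $\theta=0$ this equals $L$ only for $n=N$. Hence there are exactly $N$ bound states in all the cases listed, and Sec. III supplies the polar count for $Q\le Q_c$. Equation (17) also shows that

$$\sigma_{N-p}/\bar\kappa\to p\qquad(Q\to M),\qquad p=1,\dots,N .\tag{18}$$

There is an independent check at $Q_c$. There $D_0=0$, so $U^+=0$ and the polar electromagnetic equation is the scalar equation. It has $\mu_n(0)=n(n+1)$ and hence $\ell$ bound states. This is one fewer than the axial equation, as Sec. III requires.

Now let $Q\to0$ in the gravitational channel. The potential $U^+$ stays regular, so the $\ell-1$ frequencies converge to the polar Schwarzschild frequencies. At $Q=0$ the function $Z^+_{\rm sp}$ is a nodeless bound state, so

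$$\lim_{Q\to0}\sigma_0=\frac{(\ell-1)\ell(\ell+1)(\ell+2)}{12M}.\tag{19}$$

For every $Q>0$ this ground state also belongs to the axial spectrum, and Eq. (10) gives $\sigma_0<\sigma_{\rm sp}$.

### C. A lower bound for each level

Assume $r_0<r_-$ and use the polar equation. The idea is to enlarge the weight $r^4$ so that the equation becomes Fuchsian while its solutions remain single-valued around $r_0$. By Appendix A, the latter holds for all $\omega$ if

$$r_0G'(r_0)=4G(r_0).\tag{20}$$

We choose the quadratic

$$G=\chi^2+\gamma D,\qquad\chi\equiv2Mr-Q^2=r^2+D,\qquad\gamma\equiv\frac{q^2-4M^2}{4L},\tag{21}$$

and define $C\equiv4M^2-\gamma$. Appendix A shows that $G$ obeys Eq. (20), that $\gamma\ge-2r_-^2$, and that $C\ge3M^2/2$. Consequently

$$G-r^4=D\,(2r^2+D+\gamma)\ge0\quad\text{on }[r_-,r_+].\tag{22}$$

The operator $H_0$ does not involve $G$. The comparison problem therefore also has $N$ bound states $\tilde\sigma_n$, and property 2 gives $\sigma_n\ge\tilde\sigma_n$.

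The comparison equation has a regular singular point at infinity, with behaviours $r^\nu$ and $r^{-\nu-1}$, where

$$\nu(\sigma)=-\tfrac12+\sqrt{(\ell+\tfrac12)^2+C\sigma^2}.\tag{23}$$

Consider the function $w$ of one of its bound states. It is analytic at $r_\pm$ and has at most a simple pole at $r_0$. These are the only finite singular points, so $w$ is single-valued, and it is rational because it grows at most like a power. Thus $w\sim r^j$ at infinity with an integer $j\ge-1$. Since $\theta+j>-1>-\nu-1$, we must have

$$\nu(\tilde\sigma)-\tilde\sigma/\bar\kappa=j .\tag{24}$$

The left side equals $\ell$ at $\tilde\sigma=0$. It is strictly decreasing, because $d\nu/d\sigma<\sqrt C$ and

$$\bar\kappa^{-2}-C=\frac{4r_+^2r_-^2}{d^2}+\gamma\ge0 .\tag{25}$$

Distinct bound states therefore have distinct integers $j<\ell$, and the $p$-th smallest frequency has $j\le\ell-p$. Equation (24) gives $\tilde\sigma/\bar\kappa\ge p+\nu(\tilde\sigma)-\ell>p$. Using $\nu(\tilde\sigma)>\nu(p\bar\kappa)$ once more, we obtain

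$$\frac{\sigma_{N-p}}{\bar\kappa}>p+\sqrt{(\ell+\tfrac12)^2+Cp^2\bar\kappa^2}-(\ell+\tfrac12)>p,\qquad p=1,\dots,N .\tag{26}$$

By Eq. (18), the constant $p$ cannot be improved for any $\ell$ or $p$.

## V. Perturbations Inside the Rotating BH

Now let $\Delta=r^2-2Mr+a^2+Q^2$ with $0<a^2+Q^2<M^2$. We define $D$, $d$ and $\chi$ as before and set

$$\rho^2\equiv r^2+a^2,\qquad\rho_\pm\equiv\rho(r_\pm),\qquad\kappa_\pm=\frac{d}{2\rho_\pm^2},\qquad\Omega_\pm=\frac{a}{\rho_\pm^2}.\tag{27}$$

We consider a massless scalar ($s=0$) in the Kerr-Newman BH, and spin weights $s=1,2$ in the Kerr BH. Writing the radial function as $R=D^{-s/2}\psi$, the Teukolsky equation [18] is

$$-(D\psi')'+\Big[-\frac{(K+isD'/2)^2}{D}+4is\omega r\Big]\psi=(\lambda+s)\psi .\tag{28}$$

Here $K=\rho^2\omega-am$, and $\lambda$ is the angular separation constant. A bound state is defined by Eq. (8) with

$$\alpha=-\frac{i(\omega-m\Omega_+)}{\kappa_+}-s,\qquad\beta=-\frac{i(\omega-m\Omega_-)}{\kappa_-}+s .\tag{29}$$

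This is the usual ingoing condition at $r_+$. In the Schwarzschild limit, the condition at $r_-$ says that $R$ is finite at $r=0$. The spin cancels in the mean of the two exponents:

$$\theta=\frac{\alpha+\beta}{2}=-\frac{i(\omega-m\bar\Omega)}{\bar\kappa},\qquad\bar\kappa=\frac{\sqrt{M^2-a^2-Q^2}}{2M^2-Q^2},\qquad\bar\Omega\equiv\frac{a}{2M^2-Q^2}.\tag{30}$$

Here $\bar\kappa$ is again the harmonic mean of $\kappa_\pm$.

### A. Axisymmetric scalar perturbations

For $s=m=0$ the angular equation is

$$-\partial_x\big[(1-x^2)\partial_xS\big]+a^2\omega^2(1-x^2)S=\lambda S,\qquad -1<x<1 .\tag{31}$$

Normalize $\psi$ and $S$. Multiply Eqs. (28) and (31) by $\bar\psi$ and $\bar S$, integrate, and eliminate $\lambda$. This gives

$$\omega^2\Big[\int\frac{\rho^4}{D}|\psi|^2dr+a^2\!\int(1-x^2)|S|^2dx\Big]=\int D|\psi'|^2dr-\int(1-x^2)|\partial_xS|^2dx .\tag{32}$$

So $\omega=i\sigma$, and both equations are self-adjoint. The $\ell$-th angular eigenvalue $\lambda_\ell(\sigma)$ is non-increasing and lies in $[L-a^2\sigma^2,L]$. The argument of Sec. IV A, with weight $\rho^4$, shows that $\mu_n(\sigma)$ rises from $n(n+1)$ to infinity. Hence $\mu_n=\lambda_\ell$ has one positive root for each $n<\ell$ and none otherwise. There are exactly $\ell$ bound states.

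In Eq. (13) we now have $B=4M^2+\chi+\rho^2$, which lies between $4M^2+2\rho_-^2$ and $4M^2+2\rho_+^2$. The min-max principle gives, for the state with $n$ nodes,

$$4M^2+2r_-^2+a^2\le\frac{(n+\theta)(n+\theta+1)-L}{\sigma^2}\le4M^2+2r_+^2+2a^2 .\tag{33}$$

In particular $\sigma_{\ell-p}>p\bar\kappa$.

### B. General spin and azimuthal number

Fix the BH, $s$ and $m$. Let $\omega$ range over a compact subset of the half-plane

$${\rm Im}\,\omega>\max\{0,(s-1)\kappa_+\},\tag{34}$$

where ${\rm Re}\,\alpha>-1$ and ${\rm Re}\,\beta>-1$. Appendix B shows that the bound states are the zeros of a function $\mathcal F_\ell$, analytic in $\omega$, which satisfies

$$\mathcal F_\ell(\omega)=\sin\pi(\ell-\theta)+O(\ell^{-1})\tag{35}$$

uniformly as $\ell\to\infty$. For the RN channels at fixed $Q>0$, the same holds in ${\rm Im}\,\omega>0$ with $\sin\pi(N-\theta)$.

The zeros of the sine are at $\theta=p=1,2,\dots$. They all lie in the half-plane (34), because $\bar\kappa>\kappa_+$. By Rouché's theorem, for large $\ell$ there is exactly one bound state near each of them,

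$$\omega=m\bar\Omega+ip\,\bar\kappa+O(\ell^{-1}),\tag{36}$$

and there are no others in the compact set.

## VI. Results and Implications

We now collect the results. Table I compares the counts with the Schwarzschild case.

**(a)** For $0<Q<M$ and $\ell\ge2$, the axial gravitational and electromagnetic channels of the RN BH have exactly $\ell-1$ and $\ell+1$ bound states. The frequencies are simple and purely imaginary, and the $n$-th state has $n$ nodes.

**(b)** The polar spectra are identical to the axial ones. The only exception is the electromagnetic channel at $Q=Q_c$, where the axial ground state $\omega=i\kappa_-$ has no partner among the polar master functions.

**(c)** The Schwarzschild BH has exactly $\ell-1$ polar bound states, which proves the count of [6]. They are the $Q\to0$ limits of the gravitational states of *both* parities, with the ASM as the limit of the ground state. The mismatch between the parities is thus removed by any nonzero charge.

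**(d)** The bound (26) holds in the gravitational channel for all $0\le Q<M$, and in the electromagnetic channel for $Q>Q_c$. The ratio $\sigma_{N-p}/\bar\kappa$ tends to $p$ at extremality. At $Q=0$ the bound gives $2M\omega_I>p$ for every level, which contains the bound $2M\omega_I>1$ of [4, 6].

**(e)** An axisymmetric scalar in any subextremal Kerr-Newman BH has exactly $\ell$ bound states. They are purely imaginary and obey Eq. (33).

**(f)** The highly excited states form the ladder (36) for both RN channels, for the Kerr-Newman scalar, and for electromagnetic and gravitational perturbations of the Kerr BH. In the RN case, (d) applies for all large $\ell$ since $Q_c\to0$. It shows that no state lies below the first rung and that the order $\ell^{-1}$ of the error is optimal.

| Charge | Channel | Axial | Polar |
|---|---|---|---|
| $Q=0$ | gravitational | $\ell-2$ | $\ell-1$ |
| $0<Q<M$ | gravitational | $\ell-1$ | $\ell-1$ |
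| $0<Q<M$, $Q\ne Q_c$ | electromagnetic | $\ell+1$ | $\ell+1$ |
| $Q=Q_c$ | electromagnetic | $\ell+1$ | $\ell$ |

*Table I: Number of bound states. The axial entry at $Q=0$ follows from (c) and the SUSY analysis of [6].*

Result (f) bears on area quantization. Following [19], Ref. [6] assigns a mass change $\delta M=\hbar|\delta\omega|$ to a transition between neighbouring highly excited states. This rule is a physical assumption, and the rest of this section is conditional on it.

The horizon areas $A_\pm=4\pi\rho_\pm^2$ satisfy $A_+-A_-=16\pi\sqrt{M^4-J^2-M^2Q^2}$, with $J=aM$. At fixed $Q$,

$$\delta(A_+-A_-)=\frac{16\pi}{\bar\kappa}\big(\delta M-\bar\Omega\,\delta J\big).\tag{37}$$

The constants in Eq. (37) are exactly those of the ladder (36). They are the right-moving temperature and angular velocity of Cvetič and Larsen [20], up to normalization. A transition at fixed $m$ has $\delta J=0$ and $\delta M=\hbar\bar\kappa$, so

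$$\delta(A_+-A_-)=16\pi l_{\rm Pl}^2,\qquad\delta A_+=16\pi l_{\rm Pl}^2\,\frac{A_+}{A_++A_-}.\tag{38}$$

The value $\delta A_+=16\pi l_{\rm Pl}^2$ of [6] is therefore special to $A_-=0$. The step in $A_+$ falls to $8\pi l_{\rm Pl}^2$ at extremality, and it is the difference of the areas that has a universal step. Area spectra for two horizons have also been inferred from exterior scattering resonances in [21].

## VII. Conclusions

We have determined the number of interior bound states of the coupled gravitational and electromagnetic perturbations for every subextremal RN BH and every $\ell\ge2$. Isospectrality holds exactly, apart from one state at one charge, and the unpaired Schwarzschild ASM is the limit of a paired ground state. The gravitational levels lie strictly above a ladder of spacing $\bar\kappa$, which they approach both at extremality and at large $\ell$. The same spacing governs the highly excited states of rotating BHs.

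Two questions remain open. We have not proved the bound (26) in the electromagnetic channel for $Q\le Q_c$. For rotating BHs we have the total count only for $s=m=0$, and otherwise only the large-$\ell$ spectrum in the half-plane (34).

## Appendix A: Algebraic Identities

Since $r_0$ is a root of $(L-2)r^2+6Mr-4Q^2$, we have

$$r_0D_1-4D_0=Lr_0^2,\qquad\frac{4Q^2}{r_0}=6M-q .\tag{A1}$$

Also $D=D_0+D_1z-z^2$.

*The potentials.* Substituting $Z=r\psi$ in Eq. (4) gives Eq. (6) with $U=L+2M/r-2Q^2/r^2-r^4V/\Delta$. This yields $U^-$. Partial fractions then give

$$U^+-U^-=2r^2\Big(\frac{r_0\Delta}{r^3z}\Big)'=\frac{2D_0}{z^2}+\frac{4D_0}{r_0z}+\frac{6Q^2}{r^2}+\frac{4Q^2/r_0-8M}{r}.\tag{A2}$$

By Eq. (A1) the last two terms equal $-U^-$, which proves Eq. (7).

*The point $r_0$.* Let $D_0\ne0$, and consider $(D\psi')'=(U^++P)\psi$ with $P=-\omega^2G/D-L$. The exponents at $r_0$ are $-1$ and $2$. Insert $\psi=z^{-1}+c_1+c_2z+c_3z^2+\dots$ and use Eq. (A1). The orders $z^{-2}$ and $z^{-1}$ give

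$$2D_0c_1=Lr_0,\qquad2D_0c_2=-2L-P(r_0).\tag{A3}$$

At order $z^0$ the coefficient $c_3$ drops out. The logarithm is absent precisely when

$$2c_1\big[L+P(r_0)\big]+P'(r_0)=-\frac{\omega^2}{D_0}\Big[G'(r_0)-\frac{4G(r_0)}{r_0}\Big]=0 .\tag{A4}$$

This proves the criterion (20), which $G=r^4$ satisfies.

*The static solution.* Let $u=P_\ell(y)$ and $v=Du'$, so that $v'=-Lu$. The function $\psi=Xu+Yv$ solves the static polar equation if

$$2X'+(DY')'=U^+Y,\qquad\big[D(X'-LY)\big]'-LDY'=U^+X .\tag{A5}$$

Take $Y=2/z$ and $X=Lr_0[D_1/(2D_0)+1/z]$. Both sides of the first equation equal

$$\frac{4D_0}{z^3}+\frac{2(D_1-Lr_0)}{z^2},$$

and both sides of the second equal

$$\frac{2Lr_0D_0}{z^3}+\frac{L(r_0D_1+4D_0)}{z^2}+\frac{2LD_1}{z}.$$

This proves Eq. (15).

*The comparison weight.* For $G=\chi^2+\gamma D$, Eq. (20) reads

$$\gamma Lr_0^2=4(2Mr_0-Q^2)(Mr_0-Q^2).$$

By Eq. (A1) the right side is $r_0^2(q^2-4M^2)/4$, which gives the value of $\gamma$ in Eq. (21). Since $|q|\le2M(\ell+2)$, we have $\gamma\le M^2(\ell+3)/\ell\le5M^2/2$. Hence $C\ge3M^2/2$.

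It remains to show $\gamma\ge-2r_-^2$. In the gravitational channel $q\ge6M$, so $\gamma>0$. In the electromagnetic channel with $r_0<r_-$ there are two cases.

- If $r_+\le3r_-$, then $M\le2r_-$ and $\gamma\ge-M^2/L\ge-2r_-^2/3$.
- If $r_+>3r_-$, Eq. (A1) gives $q<3r_--r_+<0$, so $q^2-4M^2>-8r_-d$. The condition $r_0<r_-$ is equivalent to $L>d/r_-$, and therefore $\gamma>-2r_-^2$.

## Appendix B: The Large $\ell$ Limit

Here we derive Eq. (35) by the standard method of Bessel approximation [22]. Let $k=\ell+\frac12$. All estimates are uniform for $\omega$ in a compact set on which ${\rm Re}\,\alpha>-1$ and ${\rm Re}\,\beta>-1$.

The angular operator is a bounded perturbation of its $a\omega=0$ form, whose gaps near the $\ell$-th eigenvalue are at least $2\ell$. So for large $\ell$, $\lambda$ is analytic in $\omega$ and equals $k^2+O(1)$ [23]. Both Eq. (28) and the axial Eq. (6) then take the form

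$$-(D\psi')'+\Big[\frac{\alpha^2d}{4(r_+-r)}+\frac{\beta^2d}{4(r-r_-)}+\frac qr+O(1)\Big]\psi=k^2\psi .\tag{B1}$$

For Eq. (28) we set $q=0$ and $N=\ell$. For the RN channels $q=\pm2Qk+O(1)$.

Define

$$r=M+\frac d2\cos\eta,\qquad g=1-\frac{q}{k^2r},\qquad\xi=\int_0^\eta\!\sqrt g\,d\eta,\qquad\phi=g^{1/4}\sqrt{\sin\eta}\;\psi .$$

Since $g=1+O(k^{-1})$ is smooth and even about both endpoints,

$$\partial_\xi^2\phi+\Big[k^2-\frac{\alpha^2-\frac14}{\xi^2}-\frac{\beta^2-\frac14}{(\Xi-\xi)^2}+O(1)\Big]\phi=0,\qquad0<\xi<\Xi ,\tag{B2}$$

where $\Xi=\xi(\pi)$. For the RN BH, $\int_0^\pi d\eta/r=\pi/Q$. Thus in all cases

$$k\,\Xi=\pi\big(N+\tfrac12\big)+O(k^{-1}).\tag{B3}$$

On $0<\xi\le\Xi/2$ we absorb the second pole and the $O(1)$ term into a bounded function $-b(\xi)$. Let $f(x)=\sqrt{\pi x/2}\,J_\alpha(x)$ and $h(x)=\sqrt{\pi x/2}\,Y_\alpha(x)$, and set $\mathcal K(x,t)=h(x)f(t)-f(x)h(t)$. Consider the Volterra equation

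$$\phi_+(\xi)=f(k\xi)+\frac1k\int_0^\xi\mathcal K(k\xi,kt)\,b(t)\,\phi_+(t)\,dt .\tag{B4}$$

With $e(x)\equiv\min(1,x)^{{\rm Re}\,\alpha+1/2}$ we have $f=O(e)$. The kernel is bounded for $1\le t\le x$. For $t\le1$ and $x_1\equiv\min(1,x)$, the small-argument behaviour of the Bessel functions gives

$$\mathcal K(x,t)=O\Big(\sqrt{x_1t}\,(x_1/t)^{|{\rm Re}\,\alpha|}\big[1+\ln(x_1/t)\big]\Big).\tag{B5}$$

Because ${\rm Re}\,\alpha>-1$, it follows that

$$\int_0^x|\mathcal K(x,t)|\,e(t)\,dt=O\big(\min(x,x^2)\,e(x)\big).\tag{B6}$$

The integral operator in Eq. (B4) therefore has norm $O(k^{-1})$ in the supremum norm weighted by $1/e(k\xi)$. Iteration gives a solution which is analytic in $\omega$.

As $\xi\to0$, the correction to $f(k\xi)$ is $O(\xi^{{\rm Re}\,\alpha+5/2})$. This is smaller than the second Frobenius solution, so $\phi_+$ is the solution required by Eq. (8) at $r_+$. At $\xi=\Xi/2$, the large-argument form of $J_\alpha$ gives

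$$\phi_+=\cos\Phi_++O(k^{-1}),\qquad\partial_\xi\phi_+=-k\sin\Phi_++O(1),\qquad\Phi_+\equiv\frac{k\Xi}{2}-\frac{\pi\alpha}{2}-\frac\pi4 .\tag{B7}$$

The same construction from $r_-$ gives a solution $\phi_-$. Its phase $\Phi_-$ has $\beta$ in place of $\alpha$, and its derivative has the opposite sign. The bound states are the zeros of the Wronskian

$$\mathcal F_\ell\equiv\frac{\phi_+\partial_\xi\phi_--\phi_-\partial_\xi\phi_+}{k}=\sin(\Phi_++\Phi_-)+O(k^{-1}).\tag{B8}$$

By Eq. (B3), $\Phi_++\Phi_-=\pi(N-\theta)+O(k^{-1})$, which proves Eq. (35).
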